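\documentclass[prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Neutrino Mass Ordering and Triplet Mass from a Kinematic Bound on the AMS-02 Positron Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dark matter (DM) that produces the triplet scalars of the type-II seesaw yields positrons whose spectrum depends on the neutrino masses. Numerical fits to AMS-02 data at benchmark points disagree on whether this can distinguish the normal hierarchy (NH) from the inverted hierarchy (IH). We derive an analytic bound that holds for every DM mass, boost factor and set of CP phases, and for any process that produces the triplets on shell. For the IH with $\sum m_i<0.12$ eV and triplets heavier than 900 GeV, at least 39\% of the positrons are injected above 330 GeV. The flux measured at 330 GeV then limits the signal to 24\% of the flux at 10 GeV for the standard NFW halo, and to 43\% for each of nine published halo models. If secondary positrons supply at most half of the 10 GeV flux, as a recent calculation finds, the IH cannot account for the excess. For the standard halo the same inequality requires a triplet lighter than 1.5 TeV and a lightest neutrino mass below 0.03 eV.
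\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

The cosmic-ray positron flux has been measured by AMS-02 up to 1 TeV~\cite{AMS13,AMS19}. It is well described by a steep diffuse term and a hard source term, and its energy-weighted spectrum turns over near 300 GeV. In the propagation models of Ref.~\cite{DiMauro}, secondary production accounts for less than half of the flux above a few GeV. Pulsars and DM are the usual candidates for the rest.

Gogoladze, Okada and Shafi~\cite{GOS} proposed a DM model in which the excess is tied to neutrino physics. A singlet scalar annihilates into type-II seesaw triplets, and these decay to leptons with flavor weights fixed by the neutrino mass matrix. Dev, Ghosh, Okada and Saha~\cite{DGOS} fitted this model to the first AMS-02 data and found that the NH does better than the IH. They used two triplet mass configurations, one propagation model, vanishing Majorana phases and a massless lightest neutrino. With later data and a different background, Li, Okada and Shafi~\cite{LOS} found equally good fits to the AMS-02 positron flux, with $\chi^2=9.9$ for the NH and $10.0$ for the IH. Other dark sectors coupled to the triplet have also been studied at selected parameter points~\cite{ChenNomura,QiSun,Hybrid}. It has therefore remained unclear whether the positron data say anything about the ordering across the full parameter space.

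The large annihilation rate needed in these models is strongly constrained by the cosmic microwave background and by gamma rays~\cite{Planck,Ding}. Those limits depend on the origin of the boost factor, since they compare the local rate with the rate elsewhere. The test developed here uses only the shape of the local positron spectrum and is independent of them.

In this paper we replace the fits by an inequality. Collider searches now require the triplet to be heavy, and a heavy scalar that decays to electrons must inject a definite fraction of its positrons at high energy, however it is boosted. We compute this minimum fraction. Every energetic positron later cools through lower energies, so the flux measured at a high energy sets a ceiling on the signal at all lower energies. The ceiling is independent of the background. It is too low for the IH, and for the NH it bounds the triplet mass and the absolute neutrino mass scale.

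Several ingredients are known. The flavor weights are those of Ref.~\cite{Perez}. Boosted cascade spectra are standard~\cite{Elor}, and the boost invariance that we use is closely related to the energy-peak property of Refs.~\cite{Stecker,Agashe}. The halo functions come from Refs.~\cite{Delahaye,CFS}. To our knowledge, the minimization over all boosts, the flux ceiling and the resulting limits are new. All our numbers follow from closed formulas, and no fit or simulation is involved.

Section~\ref{sec2} sets out the model and its flavor structure. Section~\ref{sec3} derives the bound and applies it to the ordering. Section~\ref{sec4} gives the mass limits, Section~\ref{sec5} examines the assumptions, and Section~\ref{sec6} concludes.

\section{The Model}\label{sec2}

The triplet $\mathbf\Delta$ couples to the lepton doublets through
\begin{equation}
{\cal L}\supset-\frac{1}{\sqrt2}(Y_\Delta)_{\alpha\beta}L_\alpha^{\sf T}Ci\sigma_2\mathbf\Delta L_\beta+{\rm H.c.},\qquad
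v_\Delta Y_\Delta=U^*{\rm diag}(m_1,m_2,m_3)U^\dagger ,
\end{equation}
where $U$ is the lepton mixing matrix. As in Ref.~\cite{DGOS}, we take $v_\Delta\lesssim0.1$ MeV and mass splittings small enough for leptonic decays to dominate. The neutral scalars then decay only to neutrinos. The charged scalars have partial widths
\begin{equation}
\Gamma(H^{++}\to\ell_\alpha^+\ell_\beta^+)\propto(2-\delta_{\alpha\beta})|(Y_\Delta)_{\alpha\beta}|^2,\qquad
\Gamma(H^{+}\to\ell_\alpha^+\bar\nu_\beta)\propto|(Y_\Delta)_{\alpha\beta}|^2 .
\end{equation}
A decay to $\ell_\alpha^+\ell_\alpha^+$ supplies two leptons of flavor $\alpha$. Summing over $\beta$, we find the same fraction of charged leptons of flavor $\alpha$ for both scalars:
\begin{equation}
f_\alpha=\frac{(Y_\Delta Y_\Delta^\dagger)_{\alpha\alpha}}{{\rm Tr}\,Y_\Delta Y_\Delta^\dagger}
=\frac{\sum_i|U_{\alpha i}|^2m_i^2}{\sum_im_i^2}.
\label{falpha}
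\end{equation}
The Majorana phases have dropped out, and $f_e$ is also independent of the Dirac phase.

\subsection{Experimental Constraints}

We use rounded oscillation parameters~\cite{NuFit}: $\sin^2\theta_{12}=0.31$, $\sin^2\theta_{13}=0.022$, and mass-squared splittings $7.5\times10^{-5}$ and $2.5\times10^{-3}~{\rm eV}^2$. We allow $0.43\le\sin^2\theta_{23}\le0.60$ and any Dirac phase. Let $m_0$ be the lightest neutrino mass and $\mu=m_0^2/(10^{-3}~{\rm eV}^2)$. Then
\begin{equation}
f_e^{\rm NH}=\frac{\mu+0.0777}{3\mu+2.575},\qquad
f_e^{\rm IH}=\frac{\mu+2.394}{3\mu+4.925}.
\label{fe}
\end{equation}
Thus $0.03<f_e<1/3$ for the NH and $1/3<f_e<0.487$ for the IH. The cosmological limit $\sum m_i<0.12$ eV~\cite{Planck} gives $m_0<0.016$ eV for the IH, and hence $f_e>0.46$.

We also need an upper limit on $f_\tau$. The allowed range of $\theta_{23}$ gives $0.391\le|U_{\tau3}|^2\le0.558$. At $m_0=0$, unitarity and Eq.~(\ref{falpha}) imply
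\begin{equation}
f_\tau^{\rm NH}\le\frac{2.5(0.558)+0.075(0.442)}{2.575}<0.555,\qquad
f_\tau^{\rm IH}\le\frac{2.5(0.609)}{4.925}<0.310 .
\end{equation}
Both cases satisfy
\begin{equation}
f_\tau\le0.605\,(1-f_e).
\label{ftau}
\end{equation}
For $m_0>0$ the vector $(f_e,f_\mu,f_\tau)$ is a convex combination of its value at $m_0=0$ and $(1/3,1/3,1/3)$. The latter also satisfies Eq.~(\ref{ftau}), which therefore holds for all $m_0$.

Let $m_\Delta$ be the mass of the lightest charged triplet that is produced. ATLAS excludes doubly charged scalars below 1080 GeV in its left-right symmetric benchmark with equal leptonic branching ratios~\cite{ATLAS}. A recast for the type-II seesaw gives 950 GeV at an NH benchmark~\cite{Ghosh}. A recent scan over both orderings and the Majorana phases finds an expected limit of about 970 GeV for a degenerate triplet~\cite{Recast}. We adopt $m_\Delta\ge900$ GeV, and show in Section~\ref{sec5} that the conclusion for the IH is not sensitive to this value.

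\subsection{Dark Matter}

In the minimal model~\cite{GOS,DGOS} a real singlet $D$ annihilates through $\lambda_\Delta D^2{\rm Tr}\,\mathbf\Delta^\dagger\mathbf\Delta$, so each triplet has energy $m_{\rm DM}$. We assume only that the charged triplets are produced on shell, in equal numbers with their antiparticles. Their energy distribution and the proportion of $H^\pm$ to $H^{\pm\pm}$ are arbitrary. This includes both kinematic cases of Ref.~\cite{DGOS} and everything between them. It also includes semi-annihilation, DM decay and multistep cascades. Triplet decays are treated at tree level.

\section{Confronting the AMS-02 data}\label{sec3}

\subsection{Fraction of Energetic Positrons}

We count positrons per primary antilepton, including the few that come from the accompanying $\tau^-$ decays. In the rest frame of a triplet of mass $m$, write the positron energy as $ym/2$. A primary positron has $y=1$.

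The antileptons have positive helicity. The decay $\ell^+\to e^+\nu\bar\nu$ of a muon or tau has the Michel distribution $u^2[(3-2u)+(2u-1)\cos\theta]\,du\,d\cos\theta$, where $u$ is the scaled positron energy and $\theta$ is measured from the spin. Neglecting $m_\ell^2/m^2$, we have $y=u(1+\cos\theta)/2$. The distribution of $y$ is then the familiar one~\cite{BHM},
\begin{equation}
\int_y^1 2u\left[4-4u+4y-\frac{2y}{u}\right]du=\frac43(1-y^3).
\end{equation}
The probability of exceeding $y$ is
\begin{equation}
N(y)=1-\frac43y+\frac13y^4\quad(y\le1),\qquad N(y)=0\quad(y\ge1).
\end{equation}
This function is convex and non-increasing on $y\ge0$.

The number of positrons above $y$ is therefore at least $f_e\Theta(1-y)+gN(y)$, where $g=f_\mu+B_ef_\tau$ and $B_e=0.178$ is the electronic branching ratio of the tau. The remaining tau decays only add positrons.

The total number of positrons is $n=f_e+f_\mu+n_\tau f_\tau$. By charge conjugation, $n_\tau$ is the mean number of electrons and positrons in the complete decay chain of one tau. A tau gives 1.30 charged particles on average~\cite{PDG}. Neutral kaons, Dalitz pairs and three-prong $K^\pm$ decays add less than 0.1, so $n_\tau<1.4$. With Eq.~(\ref{ftau}),
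\begin{equation}
g=1-f_e-0.822f_\tau\ge\frac{1-f_e}{2},\qquad
n\le1+0.4f_\tau\le\frac{5-f_e}{4}.
\label{gn}
\end{equation}

Now let the triplet have rapidity $\eta$ in the Galactic frame, and set $w=e^{-\eta}$. Because the triplet is a scalar, the inclusive positron distribution is isotropic in its rest frame. The boost multiplies the positron energy by a factor $z$ that is uniform on $[w,1/w]$. With $x=2E/m$, the probabilities that a primary positron and a Michel positron exceed the energy $E$ are
\begin{equation}
e_w(x)=\langle\Theta(z-x)\rangle,\qquad N_w(x)=\langle N(x/z)\rangle ,
\end{equation}
where the averages are over $z$. Let $S(E)$ be the number of positrons injected above $E$, averaged over all the triplets.

\medskip\noindent
{\bf Result 1.} {\it For $x=2E/m_\Delta\le1$ and any distribution of triplet energies,}
\begin{equation}
\frac{S(E)}{n}\ge s(f_e,x)\equiv\frac{4}{5-f_e}\,\inf_{0<w\le1}\left[f_e\,e_w(x)+\frac{1-f_e}{2}N_w(x)\right].
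\label{sdef}
\end{equation}
{\it The function $s$ is non-decreasing in $f_e$ and non-increasing in $x$. It satisfies}
\begin{equation}
s\ge\frac{2}{5-f_e}\left[f_e\left(1+\sqrt{1-x^2}\right)+(1-f_e)N(x)\right]
\label{simple}
\end{equation}
{\it and, for any $0<y_0<1$ such that $P>R$,}
\begin{equation}
s\ge\frac{4}{5-f_e}\min\left\{f_e+\frac{1-f_e}{2}N(x),\ \frac{P+\sqrt{P^2-R^2}}{2}\right\}.
\label{refined}
\end{equation}
{\it Here}
\begin{equation}
P=f_e+\frac{1-f_e}{2}\,p,\quad R=x\left(f_e+\frac{1-f_e}{2}\,r\right),\quad
p=N(y_0),\quad r=-\frac43\ln y_0-\frac49(1-y_0^3).
\end{equation}

To derive this, note first that $e_w$ and $N_w$ are non-increasing in $x$. A heavier charged triplet can therefore only increase $S$. An average over boosts is at least the infimum over boosts, so Eq.~(\ref{sdef}) follows from Eq.~(\ref{gn}). Monotonicity in $f_e$ follows from $e_w\ge N_w\ge0$.

For every boost,
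\begin{equation}
\langle z^{-2}\rangle=\frac{1}{1/w-w}\int_w^{1/w}\frac{dz}{z^2}=1 .
\end{equation}
The function $v\mapsto N(x\sqrt v)$ is convex, since $N$ is convex and non-increasing while $\sqrt v$ is concave. Jensen's inequality with $v=z^{-2}$ gives
\begin{equation}
N_w(x)\ge N(x).
\label{jensen}
\end{equation}
Thus a boost never reduces the number of Michel positrons above a given energy.

For $w\ge x$ we have $e_w=1$, and Eq.~(\ref{jensen}) gives the first entry of the minimum in Eq.~(\ref{refined}). For $w<x$ only the range $x<z<1/w$ contributes, and
\begin{equation}
e_w(x)=\frac{1-wx}{1-w^2},\qquad N_w(x)=\frac{H(wx)}{1-w^2},
\label{explicit}
\end{equation}
with
\begin{equation}
H(y)=\int_y^1N(y/u)\,du=1-\frac89y+\frac43y\ln y-\frac19y^4 .
\end{equation}
Since $H''=4(1-y^3)/(3y)\ge0$, the function $H$ lies above its tangent at $y_0$. That is, $H(y)\ge p-ry$. The bracket in Eq.~(\ref{sdef}) is therefore at least $(P-Rw)/(1-w^2)$. Setting $c=(P+\sqrt{P^2-R^2})/2$, we have the identity
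\begin{equation}
P-Rw-c\,(1-w^2)=c\left(w-\frac{R}{2c}\right)^2\ge0 ,
\label{square}
\end{equation}
which proves Eq.~(\ref{refined}). The same identity with $P=1$ and $R=x$ gives $e_w\ge(1+\sqrt{1-x^2})/2$. Together with Eq.~(\ref{jensen}), this proves Eq.~(\ref{simple}).

We apply the result at $E_H=330$ GeV, where $m_\Delta\ge900$ GeV gives $x\le11/15$. At $x=11/15$ we have $N(x)=0.1186$. For $y_0=0.4$ we may take $p=0.475$ and $r=0.806$. The values of $(P,R,c)$ are $(0.5883,0.4969,0.4515)$ at $f_e=0.46$ and $(0.4917,0.4415,0.3541)$ at $f_e=1/3$. In both cases $c$ is the smaller entry in Eq.~(\ref{refined}). Hence
\begin{equation}
s>0.397\quad\Big({\rm IH},\ \sum m_i<0.12~{\rm eV}\Big),\qquad s>0.303\quad({\rm IH,\ any}\ m_0).
\label{sIH}
\end{equation}

The minimization over boosts cannot be improved appreciably. For $f_e=0.46$, Eq.~(\ref{explicit}) at $w=0.55$ gives $0.4517$ for the bracket in Eq.~(\ref{sdef}), against the lower bound $0.4515$. This boost occurs in the minimal model at $m_{\rm DM}\simeq1.18\,m_\Delta$. By contrast, the NH with $m_0=0$ has $s<0.072$ at $x=11/15$, as is seen by setting $w=1$.

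\subsection{Positron Flux}

For steady diffusion with continuous energy loss $b(E)=-dE/dt$, the interstellar flux from the triplets is~\cite{Delahaye,CFS}
\begin{equation}
\Phi_\Delta(E)=\frac{C}{b(E)}\int_E^\infty dE'\,Q(E')\,I(E,E').
\label{flux}
\end{equation}
Here $Q=-dS/dE$ is the injection spectrum, and the non-negative halo function $I$ describes the source distribution and the transport. The constant $C$ contains the cross section, the local density and the boost factor. We assume that $b(E)/E^2$ is non-increasing. This holds for synchrotron, inverse Compton, bremsstrahlung and ionization losses. Define
\begin{equation}
F(E)=E^2\Phi(E),\qquad I_+=\sup_{E\le E'}I(E,E'),\qquad I_-=\inf_{E'\ge E_H}I(E_H,E'),\qquad{\cal A}=\frac{I_+}{I_-}.
\end{equation}

\medskip\noindent
{\bf Result 2.} {\it Suppose that the total interstellar flux satisfies $F(E_H)\le F_H$ at some $E_H\le m_\Delta/2$. Then for every $E\le E_H$,}
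\begin{equation}
F_\Delta(E)\le\frac{{\cal A}\,F_H}{s(f_e,\,2E_H/m_\Delta)}.
\label{ceiling}
\end{equation}

Indeed, Eq.~(\ref{flux}) and Result 1 give
\begin{equation}
F_\Delta(E)\le C\frac{E^2}{b(E)}I_+n\le C\frac{E_H^2}{b(E_H)}I_+n,\qquad
F_H\ge F_\Delta(E_H)\ge C\frac{E_H^2}{b(E_H)}I_-\,s\,n .
\end{equation}
Dividing these inequalities proves Eq.~(\ref{ceiling}). The only property of the background that we used is that it is non-negative.

The ceiling also applies at Earth. In the force-field description of solar modulation, the observed spectrum is $(E/\hat E)^4F(\hat E)$ with $\hat E=E+\varphi$. For any $\varphi\ge0$ and $\hat E\le E_H$, this lies below the ceiling.

All dependence on the Galaxy is now contained in ${\cal A}$. For a loss time $\tau_E=10^{16}$ s, $b=E^2/({\rm GeV}\,\tau_E)$ and a diffusion coefficient $K_0E^\delta$, the halo function depends only on
\begin{equation}
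\lambda_D^2=\frac{4K_0\tau_E}{1-\delta}\left(E^{\delta-1}-E'^{\,\delta-1}\right),
\end{equation}
with energies in GeV. For annihilating DM, Ref.~\cite{CFS} provides the fit
\begin{equation}
I=a_0+a_1\tanh\left(\frac{b_1-\ell}{c_1}\right)\left[a_2e^{-(\ell-b_2)^2/c_2}+a_3\right],\qquad\ell=\log_{10}\frac{\lambda_D}{\rm kpc},
\end{equation}
for three density profiles and three propagation sets. The sets min, med and max have half-heights of 1, 4 and 15 kpc. Their parameters $(\delta,K_0)$, with $K_0$ in kpc$^2$/Myr, are $(0.55,0.00595)$, $(0.70,0.0112)$ and $(0.46,0.0765)$.

At $E=330$ GeV and for any $E'$, we find $\lambda_D<1.12$ kpc for min and $\lambda_D<2.9$ kpc for med and max. Let $\ell_H$ be the corresponding value of $\ell$. The Gaussian term is non-negative for med and max, and utterly negligible for min, where $b_2=192.8$. Therefore
\begin{equation}
I_+\le a_0+a_1\left[\max(a_2,0)+a_3\right],\qquad
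I_-\ge\min\left\{1,\ a_0+a_1a_3\tanh\frac{b_1-\ell_H}{c_1}\right\}.
\label{Ipm}
\end{equation}
Table~\ref{tab1} lists the resulting bounds on ${\cal A}$. We refer to NFW with med propagation, the choice of Ref.~\cite{LOS}, as the standard halo.

\begin{table}[h]
\begin{tabular}{l|cccccc|c|cc|c}\hline\hline
 & & & & & & & & \multicolumn{2}{c|}{IH, $\sum m_i<0.12$ eV} & IH, any $m_0$\\
Halo & $a_0$ & $a_1$ & $a_2$ & $a_3$ & $b_1$ & $c_1$ & ${\cal A}\le$ & 10 GeV & 20 GeV & 10 GeV\\ \hline
Isothermal, min & 0.500 & 0.903 & $-0.449$ & 0.557 & 0.096 & 0.210 & 1.65 & 27\% & 54\% & 35\%\\
Isothermal, med & 0.495 & 0.629 & 0.137 & 0.784 & 0.766 & 0.193 & 1.14 & 19\% & 37\% & 25\%\\
Isothermal, max & 0.499 & 0.695 & 0.677 & 0.721 & 1.092 & 0.379 & 1.53 & 25\% & 50\% & 33\%\\
NFW, min & 0.500 & 0.774 & $-0.448$ & 0.649 & 0.096 & 0.211 & 1.65 & 27\% & 54\% & 35\%\\
NFW, med & 0.502 & 0.621 & 0.688 & 0.806 & 0.891 & 0.143 & 1.43 & 24\% & 47\% & 31\%\\
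NFW, max & 0.502 & 0.756 & 1.533 & 0.672 & 1.205 & 0.155 & 2.17 & 36\% & 71\% & 46\%\\
Moore, min & 0.500 & 0.791 & $-0.448$ & 0.636 & 0.096 & 0.211 & 1.65 & 27\% & 54\% & 35\%\\
Moore, med & 0.503 & 0.826 & 0.938 & 0.610 & 0.912 & 0.162 & 1.79 & 29\% & 58\% & 38\%\\
Moore, max & 0.503 & 0.889 & 1.778 & 0.571 & 1.230 & 0.135 & 2.60 & 43\% & 85\% & 56\%\\ \hline\hline
\end{tabular}
\caption{Fit parameters from Ref.~\cite{CFS}, the bound on ${\cal A}$ from Eq.~(\ref{Ipm}), and upper limits on the share of the AMS-02 flux that the IH can supply for $m_\Delta\ge900$ GeV. The limits are rounded up.}
\label{tab1}
\end{table}

\subsection{Allowed Parameter Space}

AMS-02 represents its measurement by~\cite{AMS19}
\begin{equation}
\Phi_{\rm AMS}(E)=\frac{E^2}{\hat E^2}\left[C_d\left(\frac{\hat E}{7~{\rm GeV}}\right)^{-4.07}+C_s\left(\frac{\hat E}{60~{\rm GeV}}\right)^{-2.58}e^{-\hat E/E_s}\right].
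\label{ams}
\end{equation}
The parameters are $\varphi=1.10$ GeV, $1/E_s=1.23~{\rm TeV}^{-1}$, and $C_d=6.51\times10^{-2}$ and $C_s=6.80\times10^{-5}$ in $({\rm m^2\,sr\,s\,GeV})^{-1}$. In units of ${\rm GeV\,m^{-2}\,sr^{-1}\,s^{-1}}$, which we use from now on, this gives $F=1.23$, $0.615$ and $0.061$ at 10, 20 and 330 GeV.

We round the first two values down to $1.2$ and $0.60$. The measurement error near 330 GeV is roughly 10\%, and we allow an excess of 25\% by taking
\begin{equation}
F_H=0.077 .
\end{equation}
Equations~(\ref{sIH}) and (\ref{ceiling}) then give the following limits.

\medskip\noindent
{\bf Result 3.} {\it For the IH with $m_\Delta\ge900$ GeV, any DM mass, any boost factor and any CP phases, at all energies below 330 GeV,}
\begin{equation}
F_\Delta\le0.194\,{\cal A}\quad\Big(\sum m_i<0.12~{\rm eV}\Big),\qquad F_\Delta\le0.255\,{\cal A}\quad({\rm any}\ m_0).
\label{IH}
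\end{equation}

Table~\ref{tab1} expresses these limits as shares of the measured flux. To decide whether the model explains the excess we need the size of the background. We require
\begin{equation}
F_\Delta\ge0.60\quad\mbox{near 10 GeV}.
\label{criterion}
\end{equation}
Two separate determinations support this requirement. It follows if secondaries supply at most half of the observed flux, as found in Ref.~\cite{DiMauro}. It also follows if the excess is identified with the source term in Eq.~(\ref{ams}), whose interstellar value at 10 GeV is $F=0.68$.

Equations~(\ref{IH}) and (\ref{criterion}) are compatible only if ${\cal A}>3.0$, or ${\cal A}>2.3$ without the cosmological mass limit. The IH therefore fails for all nine halo models. Without the cosmological limit it still fails for eight of them, the exception being the Moore profile with max propagation.

The argument also works with the larger background of Ref.~\cite{DGOS}, namely $0.85\times4.5E^{0.7}/(1+650E^{2.3}+1500E^{4.2})$ in $({\rm cm^2\,sr\,s\,GeV})^{-1}$. At 20 GeV this gives $F=0.285$ and leaves an excess of $0.33$. For the standard halo and $\sum m_i<0.12$ eV, the IH ceiling is $0.28$. The preference found in Ref.~\cite{DGOS} thus extends to all DM masses and phases.

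The bound also shows what is needed for the good IH fit of Ref.~\cite{LOS}, which has $m_\Delta=2.23$ TeV. For $f_e=0.486$ and $x=0.296$, Eq.~(\ref{simple}) gives $s>0.559$. The signal can then supply at most 17\% of the flux at 10 GeV. Such a solution stays below $F_H$ only if the background provides the other 83\%.

\section{Predictions for Masses}\label{sec4}

For either ordering, Eqs.~(\ref{ceiling}) and (\ref{criterion}) require
\begin{equation}
s\left(f_e,\frac{660~{\rm GeV}}{m_\Delta}\right)\le\frac{0.077}{0.60}\,{\cal A}.
\label{master}
\end{equation}
The right-hand side is below $0.184$ for the standard halo and below $0.279$ for NFW with max propagation. Because $s$ is monotonic, it is enough to evaluate it at one point for each limit.

First, $f_e>0.03$ for every neutrino spectrum. At $f_e=0.03$, Eq.~(\ref{simple}) gives $s>0.189$ for $m_\Delta=1.5$ TeV and $s>0.282$ for $m_\Delta=2.6$ TeV. Hence
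\begin{equation}
m_\Delta<1.5~{\rm TeV}\quad\mbox{(standard halo)},\qquad m_\Delta<2.6~{\rm TeV}\quad\mbox{(NFW, max)}.
\label{mbound}
\end{equation}
These limits hold however heavy the DM is. The good quasi-degenerate NH fits of Ref.~\cite{DGOS}, at $1.2$--$1.4$ TeV, are inside the remaining window. The NH best fit of Ref.~\cite{LOS}, at $3.2$ TeV, is outside it.

Second, take $x=11/15$, $f_e=0.18$ and $y_0=0.5$, for which we may use $p=0.354$ and $r=0.536$. The two entries in Eq.~(\ref{refined}) are $0.2286$ and $0.2329$, so $s>0.189$. For the standard halo and $m_\Delta\ge900$ GeV, we conclude that $f_e<0.18$. By Eq.~(\ref{fe}) the ordering is normal, with $\mu<0.84$, and
\begin{equation}
m_1<0.029~{\rm eV},\qquad\sum_im_i<0.12~{\rm eV},\qquad
m_{\beta\beta}\le\sum_i|U_{ei}|^2m_i<0.031~{\rm eV}.
\label{nubound}
\end{equation}
No cosmological input enters these limits. They weaken quickly as ${\cal A}$ grows, and are of little use for NFW with max propagation.

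Equations~(\ref{mbound}) and (\ref{nubound}) are necessary conditions. They do not establish that the surviving NH region fits the full spectrum or satisfies the other constraints on DM.

\section{Effects of Relaxing the Assumptions}\label{sec5}

{\it Lighter triplets.} Suppose that we know only $m_\Delta\ge450$ GeV, which includes the non-degenerate benchmark of Ref.~\cite{DGOS}. Choosing $E_H=165$ GeV keeps $x\le11/15$, so Eq.~(\ref{sIH}) is unchanged. Equation~(\ref{ams}) with the same 25\% allowance gives $F_H=0.145$. For the standard halo, $\lambda_D<3.2$ kpc and ${\cal A}\le1.44$. The IH with $\sum m_i<0.12$ eV then supplies at most 44\% of the flux at 10 GeV, and still fails Eq.~(\ref{criterion}).

{\it Background.} Results 1--3 do not depend on the background, but the exclusion of the IH and the mass limits do. An additional soft component, such as pulsars or DM annihilation to Higgs bosons, could invalidate Eq.~(\ref{criterion}). Table~\ref{tab1} shows how much of the flux it would have to supply. The limits on $F_\Delta$ are proportional to $F_H$, and we do not assign them a confidence level.

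{\it Source distribution.} Some restriction on the halo is unavoidable. A single clump at distance $d$ has $I\propto\lambda_D^{-3}e^{-d^2/\lambda_D^2}$, so that $I_-=0$ and the ceiling is lost. For decaying DM, or for a boost factor that varies with position, Eq.~(\ref{ceiling}) holds with the appropriate value of ${\cal A}$. Table~\ref{tab1} covers only a spatially constant cross section, and it inherits the accuracy of the fits in Ref.~\cite{CFS}. Reacceleration is not included in Eq.~(\ref{flux}).

{\it Radiative corrections.} At leading logarithmic order, a primary positron radiates a mean fraction $(2\alpha/3\pi)\ln(m_\Delta^2/m_e^2)\simeq4.5\%$ of its energy. Rescuing the IH in the standard halo at 10 GeV would require $s$ to fall by more than a factor of two, so we do not expect this effect to matter. This is an estimate and is not part of the derivation. Electroweak showers, which become important for very heavy DM, are an additional source of soft positrons that our bound does not cover.

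\section{Conclusion}\label{sec6}

We have derived a lower bound on the fraction of energetic positrons from on-shell type-II seesaw triplets. It holds for any triplet energy distribution and depends on the neutrino sector only through $f_e$. After propagation it becomes a ceiling on the positron signal, in which the Galaxy enters through a single ratio of halo functions.

For triplets above the collider limits, and with the cosmological limit on the neutrino masses, the IH supplies at most 24\% of the AMS-02 flux at 10 GeV in the standard halo. It supplies at most 43\% in any of the nine halo models considered. If the excess makes up at least half of that flux, the IH is excluded as its origin for all DM masses, boost factors and CP phases. In the standard halo the scenario then requires the NH, $m_1<0.03$ eV and $m_\Delta<1.5$ TeV. It would be ruled out by a determination of the inverted ordering, or by a collider limit of 1.5 TeV on the charged triplets.

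\end{document}
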